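\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\mcL}{{\mathcal L}}
\newcommand{\mcI}{{\mathcal I}}
\newcommand{\mcT}{{\mathcal T}}
\newcommand{\mcW}{{\mathcal W}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ad}{ad}

\title[Pseudo-Anosov cosets and Hilbert's tenth problem]{Pseudo-Anosov cosets of the
Johnson filtration and Hilbert's tenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

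\section{Introduction}

\noindent Let $S=S_{g,1}$ be a compact oriented surface of genus $g\geq 2$ with one
boundary component, and let $\Mod(S)$ be its mapping class group. Every mapping class is
periodic, reducible or pseudo-Anosov, the type being taken after $\partial S$ is collapsed
to a puncture. One would like to recognize the pseudo-Anosovs from algebraic invariants.

A classical supply of invariants comes from the lower central series $\Gamma_1=\Gamma$,
$\Gamma_{k+1}=[\Gamma,\Gamma_k]$ of the group $\Gamma=\pi_1(S,*)$, where $*\in\partial S$.
These are the representations
$$\rho_k:\Mod(S)\to\Aut(\Gamma/\Gamma_{k+1}).$$
Their kernels $\mcI_k$ form the Johnson filtration. Thus $\mcI_1$ is the Torelli group,
and we put $\mcI_0=\Mod(S)$. For the closed surface $\bar S$ obtained by capping $S$, with
fundamental group $\bar\Gamma$, we write $\bar\mcI_k$ for the kernel of
$\Mod(\bar S)\to\Out(\bar\Gamma/\bar\Gamma_{k+1})$, and $\bar f$ for the image in
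$\Mod(\bar S)$ of $f\in\Mod(S)$.

Malestein \cite{Mal} asked whether one can tell from $\rho_k(f)$ alone that $f$ is
pseudo-Anosov. To know $\rho_k(f)$ is to know the coset $f\mcI_k$, so let us call a coset
\emph{pseudo-Anosov} if all of its elements are. The problem is to recognize these cosets,
and Malestein gave a sufficient condition. We prove that in large genus no computable
condition is both necessary and sufficient, as soon as the nilpotent quotient is nonabelian.

\begin{theorem}[No complete criterion]\label{theorem:undecidable}
There is an integer $g_0$ such that the following holds for every $g\geq g_0$ and every
$k\geq 2$. No algorithm decides, given a word in the generators of $\Mod(S)$ which
represents an element $f\in\mcI_{k-2}$, whether the coset $f\mcI_k$ is pseudo-Anosov. The
same is true of the coset $\bar f\bar\mcI_k$ on the closed surface.
\end{theorem}

\noindent Here $g$ and $k$ are fixed, and only $f$ varies. Since there are recursively
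enumerable sets which are not recursive, Theorem \ref{theorem:undecidable} is a consequence
of the next result, proved in Section \ref{section:proof}.

\begin{theorem}\label{theorem:main}
Let $\mcW\subseteq\Z$ be any recursively enumerable set. There is an integer $g_0$ such
that for all $g\geq g_0$ and $k\geq 2$ there are $f\in\mcI_{k-2}$ and
$v\in\mcI_{k-1}\setminus\mcI_k$ with the following properties. Put $f_t=v^tf$.
\begin{itemize}
\item[(a)] If $t\in\mcW$, then some element of $f_t\mcI_k$ fixes a nonseparating curve.
\item[(b)] If $t\notin\mcW$, then $f_t\mcI_k$ and $\bar f_t\bar\mcI_k$ are both
pseudo-Anosov.
\end{itemize}
\end{theorem}

\noindent The proof identifies the homology classes of all curves fixed by members of
$f_t\mcI_k$. Up to sign, they are in bijection with the integer solutions of an arbitrarily
prescribed system of quadratic equations. We also obtain the following.

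\begin{corollary}\label{corollary:consequences}
Let $g$ be sufficiently large and let $k\geq 2$.
\begin{itemize}
\item[(a)] Every algorithmic test on $\rho_k(f)$ which accepts only pseudo-Anosov cosets
fails to accept infinitely many of them.
\item[(b)] There are infinitely many pseudo-Anosov cosets $f\mcI_k$ such that, in every
finite quotient of $\Mod(S)/\mcI_k$, the image of $f$ is also the image of a reducible class.
\item[(c)] When $f\mcI_k$ is not pseudo-Anosov, the word length of its shortest element
which is not pseudo-Anosov has no computable upper bound in terms of the word length of $f$.
\end{itemize}
\end{corollary}

The first criterion of the kind considered here is due to Casson and Bleiler
\cite[Lemma 5.1]{CB}, and concerns the characteristic polynomial of $\rho_1(f)$. For closed
surfaces, Koberda and Michalak \cite{KMi} recently completed it by determining exactly
which characteristic polynomials force a class to be pseudo-Anosov. Malestein's criterion
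\cite{Mal} applies to $f\in\mcI_{k-1}$. It turns the Johnson invariant of $f$ into an
endomorphism of $H_1(S)$, and shows that $f\mcI_k$ is pseudo-Anosov if the characteristic
polynomial has no nonconstant factor of even degree and no linear factor. Each of these
criteria reads one layer of the Johnson filtration. Theorem \ref{theorem:undecidable} says
that two consecutive layers already carry an unsolvable problem, at every depth. \\

\noindent\textbf{Remark:} The type of a single mapping class is computable \cite{BH}, even
in polynomial time \cite{BW}, and it can be read from the homology of a finite cover which
depends on the class \cite{KMa}. The difficulty above comes from quantifying over a coset.
The use of Hilbert's tenth problem in nilpotent groups goes back to Roman'kov \cite{R}; see
also \cite{DLS}. From \cite{Mal} we take the idea of contracting a Johnson invariant to a
matrix and then examining separating and nonseparating curves in turn. \\

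The paper is arranged as follows. Sections \ref{section:basic} and \ref{section:johnson}
collect what we need about the lower central series and the Johnson homomorphisms. If a
coset contains a class fixing a curve with homology class $a\neq0$, then its leading
Johnson invariant must send $a$ to a bracket $[a,y]$. This resembles an eigenvalue equation.
With two layers available, we can use the first to absorb some of the coordinates of $a$.
The second then imposes equations of the form
$$\Theta_i(a)=\mu_i\,\pi(a),\qquad \mu_i\in\Z,$$
where the $\Theta_i$ are linear maps of our choice and $\pi$ is a projection. Such
equations can express any Diophantine problem, the $\mu_i$ being the unknowns. It remains
to prevent the coset from fixing any other curve. For this we add a generic term, whose
effect is measured by the ranks of the contractions of Section \ref{section:contractions}.
Section \ref{section:construction} constructs the classes $f_t$, Section
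\ref{section:proof} proves Theorem \ref{theorem:main}, and Section \ref{section:compare}
returns to sufficient criteria. \\

\noindent\textbf{Remark:} Our $g_0$ is independent of $k$, but it is large, and we do not
settle the problem in small genus. Nor do we settle it when $f$ is required to lie in
$\mcI_{k-1}$. We say nothing about the second question of \cite{Mal}, on the dilatation.

\section{Basic facts about the lower central series}\label{section:basic}

\noindent Curves are simple, closed, essential and oriented, and are taken up to isotopy.
Group commutators are $[x,y]=xyx^{-1}y^{-1}$. Let $H=H_1(S,\Z)=H_1(\bar S,\Z)$, with
intersection form $\langle\ ,\ \rangle$. A subscript $\Q$ or $\C$ denotes extension of scalars.

The graded Lie ring $\mcL=\bigoplus_j\mcL_j$, with $\mcL_j=\Gamma_j/\Gamma_{j+1}$, is free
on $H$ and embeds in the tensor algebra of $H$ \cite[Chapter 5]{MKS}. We write $\mcL(V)$
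for the subalgebra generated by a subspace $V$. For a symplectic basis $a_i,b_i$, put
$\omega=\sum[a_i,b_i]$. By a theorem of Labute \cite{L}, the Lie ring
$\bar\mcL=\bigoplus_j\bar\Gamma_j/\bar\Gamma_{j+1}$ is the quotient of $\mcL$ by the ideal
$(\omega)$, and is torsion-free.

\begin{lemma}\label{lemma:centralizer}
The centralizer in $\bar\mcL_\Q$ of a nonzero $a\in H_\Q$ is $\Q a$.
\end{lemma}

\begin{proof}
Choose a rational symplectic basis with $a_1=a$, and order it so that $a_2$ is the largest
letter. The enveloping algebra of $\bar\mcL_\Q$ has the single relation $\omega=0$, whose
leading word $a_2b_2$ does not overlap itself. By the diamond lemma \cite{B}, the words not
containing $a_2b_2$ form a basis. Multiplication by $a$ on either side takes basis words to
basis words. Suppose that $y$ is not a polynomial in $a$. Among the words of $y$ which are
not powers of $a$, take a word $w$ beginning with the longest run of $a$'s. Then $aw$
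occurs in $ay$ but not in $ya$. Hence an element commuting with $a$ is a polynomial in $a$,
and if it is a Lie element then it lies in $\Q a$.
\end{proof}

Let $\hat\mcL$ be the degree completion of $\bar\mcL_\Q$. It is a group under the
Baker--Campbell--Hausdorff (BCH) product. An \emph{expansion} is a homomorphism
$\theta:\bar\Gamma\to\hat\mcL$ such that the degree one part of $\theta(\gamma)$ is the
homology class of $\gamma$. An expansion identifies $\hat\mcL$ with the Malcev Lie algebra
of $\bar\Gamma$; see \cite[\S2]{Mas}. Therefore each automorphism $\varphi$ of $\bar\Gamma$
induces an automorphism $\varphi^\theta$ of $\hat\mcL$. Any two expansions differ by an
automorphism $\exp(\eta_1+\eta_2+\cdots)$, where $\eta_j$ is a derivation of degree $j$,
that is, one which raises degrees by $j$.

If $\varphi$ is unipotent on $H$, then $F=\log\varphi^\theta$ is a derivation, and we write
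$F=F_0+F_1+\cdots$ for its homogeneous components. If $D$ is a derivation with components
of positive degree, the BCH formula expresses $\log(e^De^F)$ as $F+D$ plus iterated
brackets of $D$ and $F$. This sum is finite modulo any given degree.

\begin{lemma}\label{lemma:adapted}
Let $c$ be a separating curve through the basepoint of $\bar S$. Let $\Delta$ be the
fundamental group of one side, and $V\subset H_\Q$ its rational homology. There is an
expansion $\theta$ such that $\theta(\Delta)$ and $V$ generate the same closed Lie
subalgebra of $\hat\mcL$.
\end{lemma}

\begin{proof}
By \cite[Lemma 2.16]{Mas}, the fundamental group of a surface with one boundary component
has a symplectic expansion. This is a homomorphism to the completed free Lie algebra on its
homology, which is the identity in degree one and sends the suitably oriented boundary loop
to the symplectic element. Choose one for each side. They send $c$ to $\pm\omega_V$ and
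$\mp\omega_{V^\perp}$, which are equal in $\hat\mcL$. By van Kampen's theorem they define
the required $\theta$.
\end{proof}

\section{The Johnson homomorphisms}\label{section:johnson}

\noindent For $j\geq1$ and $f\in\mcI_j$, the rule $x\mapsto f(x)x^{-1}$ induces maps
$\mcL_i\to\mcL_{i+j}$, which form a derivation $\tau_j(f)$ of degree $j$. It kills
$\omega$, and so descends to $\bar\mcL$, where it is the degree $j$ component of
$\log f^\theta$; the lower components vanish. The map $\tau_j$ is a
$\Mod(S)$-equivariant homomorphism with kernel $\mcI_{j+1}$. Moreover
$[\mcI_i,\mcI_j]\subseteq\mcI_{i+j}$ and $\tau_{i+j}([f,h])=[\tau_i(f),\tau_j(h)]$; see
\cite{Mo}. The last formula gives the following.

\begin{lemma}\label{lemma:generate}
Let $G$ be a subgroup of $\mcI_1$. Every element of degree $j$ in the Lie ring generated by
$\tau_1(G)$ lies in $\tau_j(G\cap\mcI_j)$. \qed
\end{lemma}

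We regard $\Lambda^3H$ as a group of derivations of degree one, by the formula
\begin{equation}\label{eq:wedge}
(\alpha\wedge\beta\wedge\gamma)(x)=\langle\alpha,x\rangle[\beta,\gamma]
+\langle\beta,x\rangle[\gamma,\alpha]+\langle\gamma,x\rangle[\alpha,\beta].
\end{equation}
Let $\Sigma\subset S$ be a one-holed torus with symplectic basis $\alpha,\beta$. Let
$\delta$ be a nonseparating curve disjoint from $\Sigma$, and let $\delta'$ be a band sum
of $\delta$ and $\partial\Sigma$. Johnson \cite{J} showed that
\begin{equation}\label{eq:bp}
\tau_1(T_\delta T_{\delta'}^{-1})=\pm\,\alpha\wedge\beta\wedge[\delta],
\end{equation}
and that these elements span $\tau_1(\mcI_1)=\Lambda^3H$.

\begin{lemma}\label{lemma:support}
Let $Q\subseteq S$ be a connected subsurface.
\begin{itemize}
\item[(a)] Suppose that $Q$ contains a subsurface $Q_0$ of genus at least two with one
boundary component, and a nonseparating curve $\delta$ disjoint from $Q_0$. Then every
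element of $\Lambda^3H_1(Q_0)+\Lambda^2H_1(Q_0)\wedge[\delta]$ is $\tau_1$ of an element of
$\mcI_1$ supported in $Q$.
\item[(b)] Suppose that $Q$ contains disjoint curves with independent homology classes
$\alpha,\beta$. Then the map
$x\mapsto x+\langle\alpha,x\rangle\beta+\langle\beta,x\rangle\alpha$ on $H$ is induced by a
mapping class supported in $Q$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), the first summand is realized inside $Q_0$ by Johnson's theorem. The group
$\Lambda^2H_1(Q_0)$ is spanned by the elements $\alpha\wedge\beta$ with
$\langle\alpha,\beta\rangle=1$, and each such pair is carried by a one-holed torus in
$Q_0$. Now apply (\ref{eq:bp}) with a band lying in $Q$. In (b), let $\delta$ be a band sum
of the two curves in $Q$. Either $T_\delta T_\alpha^{-1}T_\beta^{-1}$ or its inverse
induces the given map.
\end{proof}

The next lemma is contained in Church's computation of the Johnson images of subsurfaces
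\cite{C}. We include a proof.

\begin{lemma}\label{lemma:stabilizer}
Let $g\geq3$, and let $c$ be a nonseparating curve with homology class $a$. If
$D\in\Lambda^3H$ and $D(a)\in[a,H]$, then $D$ is $\tau_1$ of an element of $\mcI_1$ which
fixes $c$.
\end{lemma}

\begin{proof}
Choose a one-holed torus $\Sigma\supset c$ with symplectic basis $a,b$. Choose a disjoint
subsurface $Q_0$ of genus $g-1$ with one boundary component, and let $W=H_1(Q_0)$. Then
$$\Lambda^3H=\Lambda^3W\oplus(\Lambda^2W\wedge a)\oplus(a\wedge b\wedge W)
\oplus(\Lambda^2W\wedge b).$$
By (\ref{eq:wedge}), the hypothesis says that the last component of $D$ is zero. The first
two summands are realized in the complement of $c$ by Lemma \ref{lemma:support}(a), with
$\delta$ parallel to $c$. The third is realized in the complement of $\Sigma$ by
(\ref{eq:bp}), with $\delta$ running over a basis of curves in $Q_0$.
\end{proof}

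Finally, we describe some derivations which multiply like matrices. Fix a symplectic basis
of $H$, whose elements we call \emph{letters}, and an orthogonal decomposition
\begin{equation}\label{eq:decomposition}
H=(A\oplus A^*)\oplus(Z\oplus Z^*)\oplus H'
\end{equation}
into summands spanned by letters. Here $A$ and $Z$ are isotropic, and each of their letters
$x$ has a dual letter $x^*$ in $A^*$ or $Z^*$, with $\langle x^*,x\rangle=1$. The tensor
algebra $R$ of $Z$ acts on $\mcL$ on the right by $y\cdot z=[y,z]$. For
$\zeta\in\mcL(Z)\subset R$ we have $y\cdot\zeta=[y,\zeta]$. The submodule $A\cdot R$ is the
free module $A\otimes R$, since for a letter $x\in A$ and a word $w\in R$, the only word of
$x\cdot w$ which begins in $A$ is $xw$.

Let $\mathfrak u$ be the Lie ring generated by $A^*\wedge A\wedge Z\subset\Lambda^3H$. Each
generator kills $Z\oplus H'$, maps $A$ into $A\cdot R$, and maps $A^*\oplus Z^*$ into the
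ideal generated by $A^*$. These properties pass to brackets, so all of $\mathfrak u$ has
them. In particular, restriction to $A\cdot R$ is a homomorphism of Lie rings
$$\mathfrak u\to\End_R(A\otimes R)=\End(A)\otimes R.$$
If $E_{pq}\in\End(A)$ is the matrix unit sending the letter $q$ to the letter $p$, then
$q^*\wedge p\wedge z$ maps to $E_{pq}\otimes z$. Thus the image in degree one is all of
$\End(A)\otimes Z$.

\begin{lemma}\label{lemma:matrices}
This homomorphism is injective.
\end{lemma}

\begin{proof}
Write $\omega=\sum_x x^\vee\otimes x$, where $x$ runs over the letters and $x^\vee$ is plus
or minus the letter paired with $x$. For $D\in\mathfrak u$, consider the tensor
$\sum_x x^\vee\otimes D(x)$. The equation $D(\omega)=0$ says that it is invariant under
cyclic rotation of words. By the properties just listed, each of its words contains a
letter of $A^*$. If $D$ kills $A$, then none of its words begins with such a letter. So the
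tensor is zero, and $D=0$.
\end{proof}

\noindent From now on we denote elements of $\mathfrak u$ by their matrices.

\section{The contractions $\Phi_\xi$}\label{section:contractions}

\noindent For the rest of the paper, $k\geq2$ and $m=k-2$. Let $H=U\oplus H'$ be an
orthogonal decomposition, with $U$ of rank $2\kappa$. Write $x\mapsto x'$ for the
projection to $H'$, and $\omega'$ for the symplectic element of $H'$. For a linear form
$\xi$ on $H_\C$, define $\Phi_\xi:H_\C^{\otimes k}\to H'_\C\otimes H'_\C$ by
$$\Phi_\xi(x_1\otimes\dots\otimes x_k)=\xi(x_2)\cdots\xi(x_{k-1})\;x_1'\otimes x_k'.$$
We view its values as matrices. It has four elementary properties.
\begin{itemize}
\item[(1)] It kills every tensor whose first or last factor lies in $U$.
\item[(2)] It sends $V^{\otimes k}$ to matrices of rank at most $\dim V$.
\item[(3)] It sends a bracket of two homogeneous elements of $\mcL_\Q$ to a matrix of rank
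at most $2$.
\item[(4)] It sends the degree $k$ part of $(\omega)$ to multiples of $\omega'$ if $k=2$,
and to matrices of rank at most $2$ if $k\geq3$.
\end{itemize}
For (3), a product of two tensors of positive degree is sent to a matrix of rank at most
one. For (4), we have $(\xi\otimes\xi)(\omega)=0$, so only the terms in
$\omega\otimes H^{\otimes m}$ and $H^{\otimes m}\otimes\omega$ survive.

Call $y\in(\mcL_k)_\C$ \emph{small} if there is a scalar $s$ such that
$$\rank\big(\Phi_\xi(y)-s\omega'\big)\leq g+4\quad\text{for all }\xi.$$
We first show that a fixed curve produces small elements.

\begin{proposition}\label{proposition:small}
Let $f\in\mcI_m$ be unipotent on $H$. Fix an expansion $\theta$, write
$F=\log f^\theta=F_m+F_{m+1}+\cdots$, and assume that $F_m(H)$ lies in the subalgebra
generated by $U_\Q$. Suppose that some $r\in\bar f\bar\mcI_k$ fixes a curve $c$. Let
$V=\Q[c]$ if $c$ is nonseparating, and otherwise let $V$ be the rational homology of a side
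of $c$ of genus at most $g/2$. Then for every $x\in V$ with $F_0(x)=0$, every lift of
$F_{m+1}(x)$ to $(\mcL_k)_\Q$ is small.
\end{proposition}

\noindent The condition $F_0(x)=0$ is automatic unless $m=0$.

\begin{proof}
Isotope $c$ to pass through the basepoint. Represent $r$ by a homeomorphism fixing $c$
pointwise, and let $\psi$ be the induced automorphism of $\bar\Gamma$. Modulo
$\bar\Gamma_{k+1}$, it differs from $f$ by an inner automorphism. Inner derivations form an
ideal, so for any expansion $\theta'$ the BCH formula gives an element
$y=y_1+y_2+\cdots$ of $\hat\mcL$ with
\begin{equation}\label{eq:inner}
\log\psi^{\theta'}=\log f^{\theta'}+\ad y\qquad\text{on }\hat\mcL/\hat\mcL_{>k}.
\end{equation}
We shall also use that every element of $F_m(\bar\mcL_2)_\Q$ has a lift killed by all
$\Phi_\xi$. Indeed, (1) applies to each term of $[F_m\alpha,\beta]+[\alpha,F_m\beta]$.

Suppose first that $c$ is nonseparating. Take $\theta'=\theta$, and write
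$\theta(c)=a+c_2+\cdots$. Since $\psi$ fixes $c$, equation (\ref{eq:inner}) gives
$F(\theta(c))=[\theta(c),y]$ in degrees at most $k$. The left side has no terms of degree
$m$ or less. By Lemma \ref{lemma:centralizer}, after subtracting a multiple of $\theta(c)$
from $y$ we may assume that $y_j=0$ for $j<m$. With the convention $y_0=0$, the degree $k$
part of the equation is then
$$F_{m+1}(a)+F_m(c_2)=[a,y_{m+1}]+[c_2,y_m].$$
By (3) and (4), the contractions of any lift of $F_{m+1}(a)$ have rank at most $6$, after a
fixed multiple of $\omega'$ is subtracted. Since $6\leq g+4$, this proves the first case.

Now suppose that $c$ is separating, and let $\theta'=\exp(\eta_1+\eta_2+\cdots)\circ\theta$
be given by Lemma \ref{lemma:adapted}. The component of $\log f^{\theta'}$ of degree $m+1$
is $F_{m+1}+[\eta_1,F_m]$. The automorphism $\psi$ preserves the fundamental group of each
side of $c$, so $\log\psi^{\theta'}$ preserves the closed subalgebra generated by $V$. That
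subalgebra is graded. Applying (\ref{eq:inner}) to $x$ and taking the degree $k$ part, we
find that
$$F_{m+1}(x)+\eta_1F_m(x)-F_m\eta_1(x)+[y_{m+1},x]$$
lifts to $\mcL(V)$. The third term has a lift killed by every $\Phi_\xi$. The second term
is zero if $m=0$. If $m\geq1$, it lifts to a sum of tensors obtained from
$U_\Q^{\otimes(m+1)}$ by replacing one factor with an element of $H_\Q\otimes H_\Q$. The
first or last factor remains in $U_\Q$, so (1) applies. Properties (2), (3) and (4) now
give the bound $\dim V+4\leq g+4$.
\end{proof}

Next we show that a generic Johnson invariant produces no small elements, except where it
is forced to. Let $K\subseteq U$ be an isotropic direct summand, and let $\mcT$ be the
degree $m+1$ part of the Lie ring generated by $\Lambda^3K^\perp$. By (\ref{eq:wedge}),
every element of $\mcT$ kills $K$.

\begin{proposition}\label{proposition:generic}
Assume that $g\geq4\kappa+36$, and let $G:H_\Q\to(\mcL_k)_\Q$ be any linear map. There is a
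proper Zariski closed subset of $\mcT_\C$ such that, for every $D$ outside it and every
$x\in H_\Q\setminus K_\Q$, the element $G(x)+D(x)$ is not small. In particular, some
$D\in\mcT$ has this property.
\end{proposition}

\begin{proof}
For $x\in H_\C\setminus K_\C$ and $s\in\C$, let $\mathcal B(x,s)$ be the algebraic set of
those $D\in\mcT_\C$ for which
$$\rank\big(\Phi_\xi(G(x)+D(x))-s\omega'\big)\leq g+4\quad\text{for all }\xi.$$
We will show that $\mathcal B(x,s)$ has codimension greater than $2g+1$. The triples
$(x,s,D)$ with $D\in\mathcal B(x,s)$ then form a locally closed set of dimension less than
$\dim\mcT_\C$. Its projection to $\mcT_\C$ is not Zariski dense, whereas the lattice $\mcT$
is. This will prove the proposition.

Fix $x$ and $s$. Choose $\alpha\in K_\C^\perp$ with $\langle\alpha,x\rangle=1$. The space
$H'_\C\cap x^\perp$ contains a symplectic subspace of dimension $2(g-\kappa-1)$. Inside
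it, choose a nonzero vector $z$ and symplectic subspaces $X$ and $Y$, all mutually
orthogonal, with
$$\dim X=\dim Y=p\geq g-\kappa-3.$$
Choose $\xi$ with $\xi(z)=1$ and $\xi(X\oplus Y)=0$. Let $\sigma=\omega_Y\wedge z$, where
$\omega_Y\in\Lambda^2Y$ is the symplectic element. By (\ref{eq:wedge}), the derivation
$\sigma$ kills $x$, $z$ and $X$, and $\sigma(\gamma)=[\gamma,z]$ for $\gamma\in Y$. Define
a linear map $M\mapsto D_M$ from $X\otimes Y$ to $\mcT_\C$ by
$$D_{\beta\otimes\gamma}=(\ad\sigma)^m(\alpha\wedge\beta\wedge\gamma).$$
Since $\sigma(x)=0$, we have
$$D_{\beta\otimes\gamma}(x)=\sigma^m([\beta,\gamma])
=[\beta,[\dots[\gamma,z],\dots,z]],$$
with $m$ copies of $z$. Only the words whose middle factors all equal $z$ contribute to
$\Phi_\xi$, and so
$$\Phi_\xi(D_{\beta\otimes\gamma}(x))=(-1)^m\beta\otimes\gamma-\gamma\otimes\beta.$$
It follows that $\rank\Phi_\xi(D_M(x))=2\rank M$.

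Put $q=\lfloor(g+4)/2\rfloor$. The $p\times p$ matrices of rank at most $q$ form a cone of
codimension $(p-q)^2$. Hence there is a subspace $\mathcal M\subseteq X\otimes Y$ of that
dimension in which every nonzero $M$ has $2\rank M>g+4$. The map $M\mapsto D_M$ is
injective on $\mathcal M$. We claim that $\mathcal B(x,s)$ meets each translate of
$\{D_M:M\in\mathcal M\}$ in a finite set. An infinite intersection, being a complex
algebraic set, would be unbounded. Dividing by norms and passing to a limit would then give
a nonzero $M\in\mathcal M$ with $\rank\Phi_\xi(D_M(x))\leq g+4$, a contradiction.

Thus $\mathcal B(x,s)$ has codimension at least $(p-q)^2$. Finally,
$$p-q\geq g/2-\kappa-5\geq g/4+4,$$
and $(g/4+4)^2>2g+1$.
\end{proof}

\section{The mapping classes $f_t$}\label{section:construction}

\noindent Fix a recursively enumerable set $\mcW\subseteq\Z$. By the theorem of Davis,
Putnam, Robinson and Matiyasevich \cite{Mat}, it is the set of values of a parameter $t$
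for which a certain polynomial equation has an integer solution. Following Skolem, we name
the intermediate sums and products by new unknowns. This gives integer polynomials
$q_1,\dots,q_l$ of degree at most two in $\lambda=(\lambda_1,\dots,\lambda_n)$ such that
$t\in\mcW$ if and only if the system
\begin{equation}\label{eq:system}
q_1(\lambda)=\dots=q_l(\lambda)=0,\qquad\lambda_1=t
\end{equation}
has a solution in $\Z^n$.

\subsection{The equations}
Let $K$ be the lattice of symmetric integer matrices $a=(a_{ij})_{0\leq i,j\leq n}$, with
its standard basis. Let $b_j$ be the basis matrix with ones in positions $(0,j)$ and
$(j,0)$. Write $K=B\oplus E$, where $B$ is spanned by $b_0,\dots,b_n$ and $E$ by the other
basis matrices. The projection to $B$ is $\pi(a)=\sum_ja_{0j}b_j$.

For $\lambda\in\Z^n$ put $\lambda_0=1$ and $a(\lambda)=(\lambda_i\lambda_j)\in K$. For
$j\leq l$, there is an integral linear form $\ell_j$ on $K$ with
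$\ell_j(a(\lambda))=q_j(\lambda)$. Put $\ell_{l+1}(a)=a_{01}-ta_{00}$ and $\nu=n+l+1$.
Define $\Theta_1,\dots,\Theta_\nu:K\to B$ by
\begin{align*}
\Theta_i(a)&=\textstyle\sum_ja_{ij}b_j&&(1\leq i\leq n),\\
\Theta_{n+j}(a)&=\ell_j(a)\,b_1&&(1\leq j\leq l+1).
\end{align*}
Only $\Theta_\nu$ depends on $t$, and it does so affinely.

\begin{lemma}\label{lemma:equations}
A primitive $a\in K$ satisfies $\Theta_i(a)\in\Z\,\pi(a)$ for all $i$ if and only if
$a=\pm a(\lambda)$ for an integer solution $\lambda$ of (\ref{eq:system}).
\end{lemma}

\begin{proof}
If $\lambda$ is a solution and $a=\pm a(\lambda)$, then $\Theta_i(a)=\lambda_i\pi(a)$ for
$i\leq n$, and $\Theta_i(a)=0$ for $i>n$. Conversely, suppose that
$\Theta_i(a)=\lambda_i\pi(a)$ with $\lambda_i\in\Z$ for $i\leq n$. Then
$a_{ij}=\lambda_ia_{0j}$, and symmetry gives $a_{0j}=\lambda_ja_{00}$. So
$a=a_{00}\,a(\lambda)$, and $a_{00}=\pm1$ because $a$ is primitive. Now $\pi(a)$ has a
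nonzero $b_0$-coordinate, so $\ell_j(a)b_1\in\Z\,\pi(a)$ forces $\ell_j(a)=0$.
\end{proof}

\subsection{The first layer}
Let $Z$ be a lattice with basis $z_0,\dots,z_\nu$, and let $R$ be its tensor algebra. For
$1\leq i\leq\nu$ put
$$\zeta_i=[\dots[z_i,z_0],\dots,z_0]=\sum_{j=0}^\nu w_{ij}z_j,$$
where $z_0$ occurs $m$ times in the bracket, and $w_{ij}\in R$ has degree $m$. For each
pair $(i,j)$, take a copy $P_{ij}$ of $E$ and an identification $\iota_{ij}:E\to P_{ij}$.
Put
$$P=\bigoplus P_{ij},\qquad A=K\oplus P,\qquad\kappa=\rank A+\rank Z.$$
The number $\kappa$ does not depend on $k$. Let $g_0=4\kappa+36$ and $g\geq g_0$.

Choose a symplectic basis of $H$ represented by curves, each meeting only its dual curve,
and that once. Identify the bases of $A$ and $Z$ with letters of this basis so as to obtain
a decomposition (\ref{eq:decomposition}). Put $U=A\oplus A^*\oplus Z\oplus Z^*$. Extend the
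$\Theta_i$ to endomorphisms of $A$ which vanish on $P$, and write $x_{00}$ for the
$b_0$-coordinate of any $x\in A$.

Let $N_{ij}\in\End(A)$ be $\iota_{ij}^{-1}$ on $P_{ij}$ and zero on the other summands, and
put
$$N=\sum_{i,j}N_{ij}\otimes w_{ij}\in\End(A)\otimes R.$$
If $m\geq1$, then $N\in\mathfrak u$, as the next proof shows. If $m=0$, then $N$ is an
endomorphism of $A$ which kills $K$ and maps $P$ onto $E$. In that case we extend it to $H$
by minus its transpose on $A^*$ and by zero on the remaining summands. The extension maps
$E^*$ injectively to $P^*$, kills the other letters of $A^*$, and satisfies $N^2=0$. We
also view it as a derivation of degree zero.

\begin{lemma}\label{lemma:u}
There is $u\in\mcI_m$ with $\tau_m(u)=N$ if $m\geq1$, and acting on $H$ as $1+N$ if $m=0$,
such that the following hold.
\begin{itemize}
\item[(a)] Every $a\in K$ is the class of an element of $\Gamma$ fixed by $u$.
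\item[(b)] Every $a\in K$ with $a_{00}=1$ is the class of a curve fixed by $u$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Q_0$ be a subsurface with one boundary component which contains the basis curves of
$P,P^*,Z,Z^*$ and misses the other basis curves. For each basis curve $e$ of $E$, push off
a parallel copy $e^-$. Join $\partial Q_0$ to the side of $e^-$ facing away from $e$ by an
arc. Choose these arcs disjoint from one another and from the basis curves. Let $Q$ be a
regular neighborhood of the union of $Q_0$, the arcs and the curves $e^-$.

The surface $Q$ has one boundary curve facing each $e$, and one further boundary curve. The
part of $e^*$ outside $Q$ joins the former to the latter. So the complement $Q'$ of $Q$ is
connected. It contains $\partial S$, the basis curves of $K$, and the curve $b_0^*$.

We construct $u$ with support in $Q$. If $m=0$, take a product of the classes given by
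Lemma \ref{lemma:support}(b) for pairs of letters $e\in E$ and $p^*\in P^*$. If $m\geq1$,
then $N$ is an integer combination of matrices
$$E_{ep}\otimes z_{j_1}\cdots z_{j_m}
=[\dots[E_{ep}\otimes z_{j_1},E_{pp}\otimes z_{j_2}],\dots,E_{pp}\otimes z_{j_m}],$$
with letters $e\in E$ and $p\in P$. The entries of this bracket are the derivations
$p^*\wedge e\wedge z_j$ and $p^*\wedge p\wedge z_j$. They are realized in $Q$ by Lemma
\ref{lemma:support}(a), and Lemma \ref{lemma:generate} gives $u$.

Part (a) holds because $u$ fixes every loop in $Q'$. For (b), apply Lemma
\ref{lemma:support}(b) in $Q'$ to $b_0^*$ and a letter $x\neq b_0$ of $K$. The resulting
class acts on $K$ by $y\mapsto y+y_{00}x$. A product of powers of such classes takes the
curve $b_0$ to a curve in $Q'$ with homology class $a$.
\end{proof}

\subsection{The second layer}
For any $M\in\End(A)$ we have
\begin{equation}\label{eq:zeta}
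M\otimes\zeta_i=[\dots[M\otimes z_i,1\otimes z_0],\dots,1\otimes z_0]\in\mathfrak u.
\end{equation}
Fix an expansion $\theta$. Let $G:H_\Q\to(\mcL_k)_\Q$ be a linear lift of the restriction
to $H_\Q$ of the degree $m+1$ component of $\log u^\theta$. Let $D\in\mcT$ be given by
Proposition \ref{proposition:generic} for this $G$ and for the lattices $K$ and $U$ above.
It does not depend on $t$. Put
$$D_t=D+\sum_{i=1}^\nu\Theta_i\otimes\zeta_i .$$
This derivation lies in the Lie ring generated by $\Lambda^3H$, and it is a nonconstant
affine function of $t$. By Lemma \ref{lemma:generate}, there are $d\in\mcI_{m+1}$ and
$v\in\mcI_{m+1}\setminus\mcI_{m+2}$ with $\tau_{m+1}(v^td)=D_t$ for all $t$. We define
$$d_t=v^td,\qquad f=du,\qquad f_t=v^tf=d_tu.$$
Note that $f\in\mcI_{k-2}$ and $v\in\mcI_{k-1}\setminus\mcI_k$.

\section{Proof of Theorem \ref{theorem:main}}\label{section:proof}

\noindent The theorem rests on three claims. \\

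\textbf{Claim 1:} If $\lambda$ is an integer solution of (\ref{eq:system}), then some
element of $f_t\mcI_k$ fixes a curve with homology class $a(\lambda)$. \\

\textbf{Claim 2:} If an element of $\bar f_t\bar\mcI_k$ fixes a curve $c$, then $c$ is
nonseparating and $[c]\in K$. \\

\textbf{Claim 3:} In the situation of Claim 2, $[c]=\pm a(\lambda)$ for an integer solution
$\lambda$ of (\ref{eq:system}). \\

Claim 1 gives part (a). For part (b), capping maps $f_t\mcI_k$ into $\bar f_t\bar\mcI_k$,
and it takes periodic or reducible classes to periodic or reducible classes. So it is
enough to treat $\bar S$. We use the following theorem of Serre and Ivanov
\cite[Theorem 1.2 and Corollary 1.5]{I}. Suppose that a class in $\Mod(\bar S)$ acts
trivially on $H/jH$ for some $j\geq3$. If it is periodic, then it is trivial. If it
preserves a multicurve, then it fixes each component together with its orientation.

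Let $r\in\bar f_t\bar\mcI_k$ fail to be pseudo-Anosov. It acts on $H$ either trivially or
as $1+N$ with $N^2=0$. Hence the theorem just quoted applies to $r^3$ with $j=3$, and to
$r^4$ with $j=4$. It follows that $r=r^4r^{-3}$ fixes a curve. Claims 2 and 3 then show
that $t\in\mcW$, which proves (b). \\

\noindent\textbf{Proof of Claim 1:} Let $a=a(\lambda)$. By Lemma \ref{lemma:equations},
there are integers $\mu_i$ with $\Theta_i(a)=\mu_i\pi(a)$. By Lemma \ref{lemma:u}(b), there
is a curve $c$ of class $a$ fixed by $u$. We will conjugate $f_t$ so that $a$ becomes an
eigenvector of the matrices in its second layer.

Put $\epsilon=a-\pi(a)\in E$. Define $M,M_{ij}\in\End(A)$ by
$$M(x)=x_{00}\,\epsilon,\qquad M_{ij}(x)=x_{00}\,\iota_{ij}(\epsilon),$$
and let $\eta=\sum_{i,j}\mu_iM_{ij}\otimes z_j$, an element of degree one in $\mathfrak u$.
The coordinate $x_{00}$ vanishes on $E$, so in $\End(A)\otimes R$ we have
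$$\eta N=0,\qquad
N\eta=\sum_{i,j}\mu_iM\otimes w_{ij}z_j=\sum_i\mu_iM\otimes\zeta_i.$$
Choose $h\in\mcI_1$ with $\tau_1(h)=\eta$. The commutator $[h^{-1},u]$ lies in
$\mcI_{m+1}$, and its image under $\tau_{m+1}$ lies in $\mathfrak u$. This image is
$[-\eta,N]$ if $m\geq1$, and it is $-\eta+(1+N)\eta(1-N)$ if $m=0$. In both cases it equals
$N\eta$. Therefore
$$h^{-1}f_th=d'u,\qquad\text{where }d'=(h^{-1}d_th)\,[h^{-1},u]\in\mcI_{m+1},$$
and Lemma \ref{lemma:matrices} gives
$$\tau_{m+1}(d')=D+\sum_i\Theta_i'\otimes\zeta_i,\qquad\Theta_i'=\Theta_i+\mu_iM.$$

Now $\Theta_i'(a)=\mu_i\pi(a)+\mu_i\epsilon=\mu_ia$. So the degree one derivations
$\Theta_i'\otimes z_i$ and $1\otimes z_0$ send $a$ into $[a,H]$. The elements of
$\Lambda^3K^\perp$ kill $a$. By (\ref{eq:zeta}) and the definition of $\mcT$, the Lie ring
generated by all of these contains $\tau_{m+1}(d')$. Lemmas \ref{lemma:stabilizer} and
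\ref{lemma:generate} now provide $r'\in\mcI_{m+1}$ which fixes $c$ and has
$\tau_{m+1}(r')=\tau_{m+1}(d')$. Then $r'\mcI_k=d'\mcI_k$. Hence $h(r'u)h^{-1}$ lies in
$f_t\mcI_k$. It fixes the curve $h(c)$, whose class is $a$. \\

\noindent\textbf{Proof of Claim 2:} Write $\log f_t^\theta=F_m+F_{m+1}+\cdots$, and apply
the BCH formula to $f_t=d_tu$. We get $F_m=N$, which maps $H$ into $\mcL(U)$. The bracket
terms of the formula have degree at least $m+2$, except for the iterated brackets of $N$
with a single $D_t$ when $m=0$. Thus, on $H$,
$$F_{m+1}=G+D_t+[N,\eta']\pmod{(\omega)},$$
where $\eta'$ is a rational derivation of degree one if $m=0$, and $\eta'=0$ otherwise.

Let $V$ be as in Proposition \ref{proposition:small}, and let $x\in V$ satisfy $F_0(x)=0$.
Then $[N,\eta'](x)=N\eta'(x)$. By property (1) of the contractions, every $\Phi_\xi$ kills
this element, and also kills $D_t(x)-D(x)\in\mcL(U_\Q)$. So Proposition
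\ref{proposition:small} says that $G(x)+D(x)$ is small. By the choice of $D$, this forces
$x\in K_\Q$. We have shown that
\begin{equation}\label{eq:inK}
V\cap\ker F_0\subseteq K_\Q.
\end{equation}

If $c$ is nonseparating, then $f_t$ fixes $[c]$. Hence $F_0[c]=0$, and (\ref{eq:inK})
gives $[c]\in K$.

Suppose that $c$ is separating. Then $V$ is a nonzero symplectic subspace, and so it is not
contained in the isotropic space $K_\Q$. This contradicts (\ref{eq:inK}) when $m\geq1$.
When $m=0$, the space $V$ is invariant under $N$, and $N^2=0$, so (\ref{eq:inK}) gives
$NV\subseteq K_\Q$. For $x\in V$, the vector $Nx$ lies in $(E\oplus P^*)_\Q$, and its
$P^*$-component must vanish. As $N$ is injective on $E^*$, the $E^*$-component of $x$
vanishes too. Thus $V$ is orthogonal to $E$, while $NV\subseteq V\cap E_\Q$. Since $V$ is
symplectic, $NV=0$. We have again contradicted (\ref{eq:inK}). \\

\noindent\textbf{Proof of Claim 3:} Let $a=[c]$, a primitive element of $K$, and view $c$
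as an element of $\bar\Gamma$. We compute $f_t(c)c^{-1}$ in two ways. Let
$$\varpi:\bar\mcL\to\mcL(B\oplus Z)$$
be the homomorphism which fixes the letters of $B\oplus Z$ and kills all other letters. It
is well defined because it kills $\omega$. The derivation $N$ maps $H$ into the ideal
generated by $E\oplus A^*$, so $\varpi N=0$. When $m=0$ we likewise have
$\varpi u=\varpi$ on $\bar\mcL$.

By Lemma \ref{lemma:u}(a), we can write $c=\tilde a\gamma$, with $\tilde a$ fixed by $u$
and $\gamma\in\bar\Gamma_2$. Then $u(c)c^{-1}$ is conjugate to $u(\gamma)\gamma^{-1}$,
which lies in $\bar\Gamma_k$. Its class in $\bar\mcL_k$ is $N(\gamma)$ if $m\geq1$, and
$(u-1)(\gamma)$ if $m=0$. In both cases $\varpi$ kills it. Next, $d_t(u(c))u(c)^{-1}$ lies
in $\bar\Gamma_k$ and has class $D_t(a)$, and $D(a)=0$. Hence
$f_t(c)c^{-1}\in\bar\Gamma_k$, and $\varpi$ sends its class to
$\sum_i[\Theta_i(a),\zeta_i]$.

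On the other hand, some element of $\bar f_t\bar\mcI_k$ fixes the conjugacy class of $c$.
So there is $y\in\bar\Gamma$ with
$$f_t(c)c^{-1}\equiv[y,c]\pmod{\bar\Gamma_{k+1}}.$$
If $y\in\bar\Gamma_j$ with $j<k-1$, then the class of $y$ in $\bar\mcL_j$ commutes with
$a$. Since $\bar\mcL$ is torsion-free and $a$ is primitive, Lemma \ref{lemma:centralizer}
shows that this class is zero if $j>1$, and is an integer multiple of $a$ if $j=1$.
Multiplying $y$ on the right by a power of $c$ does not change $[y,c]$. We may therefore
assume that $y\in\bar\Gamma_{k-1}$.

Comparing the two computations, we obtain $y'\in\mcL(B\oplus Z)$, with integer
coefficients, such that
$$\sum_i[\Theta_i(a),\zeta_i]=[\pi(a),y'].$$
Keep only the terms of degree one in the letters of $B$. They lie in the free module
$B\otimes R$, where the equation becomes
$$\sum_i\Theta_i(a)\otimes\zeta_i=\pi(a)\otimes y''$$
for some $y''\in\mcL(Z)$. The word $z_iz_0^m$ has coefficient $1$ in $\zeta_i$, and
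coefficient $0$ in $\zeta_j$ for $j\neq i$. Taking its coefficient on both sides gives
$\Theta_i(a)\in\Z\,\pi(a)$ for every $i$. Lemma \ref{lemma:equations} completes the proof
of the claim, and of the theorem. \qed

\section{Theorem \ref{theorem:main} vs.\ sufficient criteria}\label{section:compare}

\noindent We end by comparing what sufficient criteria cannot do with what they can.

\subsection{Negative results}
Apply Theorem \ref{theorem:main} to a recursively enumerable set $\mcW$ which is not
recursive. Then $\Z\setminus\mcW$ is not recursively enumerable, so each of its
recursively enumerable subsets omits infinitely many of its elements. The cosets
$f_t\mcI_k$ are pairwise distinct, because $\tau_{k-1}(v)$ is a nonzero element of a
torsion-free group.

\begin{proof}[Proof of Corollary \ref{corollary:consequences}]
For (a), the integers $t$ for which the test accepts $\rho_k(f_t)$ form a recursively
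enumerable subset of $\Z\setminus\mcW$.

For (b), the group $\Mod(S)/\mcI_k$ is an extension of $\Sp(2g,\Z)$ by a finitely generated
nilpotent group. It is therefore finitely presented, and its homomorphisms onto finite
groups can be listed. The stabilizer of a nonseparating curve is finitely generated, so in
each finite quotient we can compute the union of the conjugates of its image. Consider the
integers $t$ such that $f_t$ lies outside this union in some finite quotient. They form a
recursively enumerable set, which misses $\mcW$ by Theorem \ref{theorem:main}(a). Each of
the infinitely many remaining $t\notin\mcW$ gives a coset as in (b).

For (c), a computable bound would leave only finitely many words to inspect. For each of
them we can compute $\rho_k$, and we can compute the Nielsen--Thurston type by \cite{BH}.
This would decide whether $f_t\mcI_k$ is pseudo-Anosov.
\end{proof}

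\subsection{A positive result}
Malestein \cite{Mal} exhibited pseudo-Anosov cosets in genus four and five. He noted that
he had no family of examples for his criterion ranging over $g$ or $k$, and no criterion
for closed surfaces. The contractions of Section \ref{section:contractions} give a
different criterion, which applies to closed surfaces and is satisfied generically at every
depth.

\begin{corollary}
Let $g\geq36$ and $k\geq2$, and let $\mcT$ be the degree $k-1$ part of the Lie ring
generated by $\Lambda^3H$. Suppose that $f\in\mcI_{k-1}$ and that $\tau_{k-1}(f)(x)$ is not
small for any nonzero $x\in H_\Q$, where smallness is defined with $U=0$. Then $f\mcI_k$
and $\bar f\bar\mcI_k$ are pseudo-Anosov. The hypothesis holds whenever $\tau_{k-1}(f)$
lies in $\mcT$ and outside a certain proper Zariski closed subset of $\mcT_\C$.
\end{corollary}

\begin{proof}
If either coset is not pseudo-Anosov, then some element of $\bar f\bar\mcI_k$ fixes a
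curve, as in Section \ref{section:proof}. Proposition \ref{proposition:small}, with $U=0$
and $F_m=0$, then gives a nonzero $x$ for which $\tau_{k-1}(f)(x)$ is small. The last
assertion is Proposition \ref{proposition:generic} with $U=K=0$ and $G=0$.
\end{proof}

\begin{thebibliography}{MKS}

\bibitem[BW]{BW} M. Bell and R. Webb, \emph{Polynomial-time algorithms for the curve
graph}, arXiv:1609.09392.

\bibitem[B]{B} G. Bergman, \emph{The diamond lemma for ring theory}, Adv. Math. 29 (1978),
178--218.

\bibitem[BH]{BH} M. Bestvina and M. Handel, \emph{Train-tracks for surface
homeomorphisms}, Topology 34 (1995), 109--140.

\bibitem[CB]{CB} A. Casson and S. Bleiler, \emph{Automorphisms of surfaces after Nielsen
and Thurston}, Cambridge University Press, 1988.

\bibitem[C]{C} T. Church, \emph{Orbits of curves under the Johnson kernel}, Amer. J. Math.
136 (2014), 943--994.

\bibitem[DLS]{DLS} M. Duchin, H. Liang and M. Shapiro, \emph{Equations in nilpotent
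groups}, Proc. Amer. Math. Soc. 143 (2015), 4723--4731.

\bibitem[I]{I} N. Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl. Math.
Monogr. 115, Amer. Math. Soc., 1992.

\bibitem[J]{J} D. Johnson, \emph{An abelian quotient of the mapping class group
$\mathcal I_g$}, Math. Ann. 249 (1980), 225--242.

\bibitem[KMa]{KMa} T. Koberda and J. Mangahas, \emph{An effective algebraic detection of
the Nielsen--Thurston classification of mapping classes}, arXiv:1312.6141.

\bibitem[KMi]{KMi} T. Koberda and {\L}. P. Michalak, \emph{Cyclotomic polynomials and
homological criteria for mapping class types}, arXiv:2607.14599.

\bibitem[L]{L} J. Labute, \emph{On the descending central series of groups with a single
defining relation}, J. Algebra 14 (1970), 16--23.

\bibitem[MKS]{MKS} W. Magnus, A. Karrass and D. Solitar, \emph{Combinatorial group theory},
Interscience, 1966.

\bibitem[Mal]{Mal} J. Malestein, \emph{Pseudo-Anosov homeomorphisms and the lower central
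series of a surface group}, arXiv:math/0702608.

\bibitem[Mas]{Mas} G. Massuyeau, \emph{Infinitesimal Morita homomorphisms and the
tree-level of the LMO invariant}, Bull. Soc. Math. France 140 (2012), 101--161.

\bibitem[Mat]{Mat} Yu. Matiyasevich, \emph{Hilbert's tenth problem}, MIT Press, 1993.

\bibitem[Mo]{Mo} S. Morita, \emph{Abelian quotients of subgroups of the mapping class group
of surfaces}, Duke Math. J. 70 (1993), 699--726.

\bibitem[R]{R} V. Roman'kov, \emph{Unsolvability of the endomorphic reducibility problem in
free nilpotent groups and in free rings}, Algebra and Logic 16 (1977), 310--320.

\end{thebibliography}

\end{document}
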